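\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title{Testing for pure-jump processes without structural assumptions,\\
and the exact detection boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kong, Liu and Jing (2015) test for a Brownian component in high-frequency
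data when the jumps are stable-like and the volatility is an It\^o
semimartingale. We remove both assumptions. Our test has exact asymptotic
level for every It\^o semimartingale, is consistent against every pure-jump
process of activity index below 2, and extends to dependent microstructure
noise. No test is consistent against all pure-jump processes, and we
characterize the families of L\'evy alternatives that admit a consistent,
almost everywhere continuous test. We then find the smallest detectable
integrated volatility, including the constant. For jumps of activity
$r\in(0,2)$ it has order $n^{-(2-r)/2}$, and the constant is the value of a
Brownian stopping problem, which we solve for $r\le1$. Estimation is strictly
harder: for $r\in[1,2)$ its minimax rate is $(\log n/n)^{(2-r)/2}$. This closes
a gap left by Jacod and Reiss (2014) and Liu (2026) and, at $r=1$, answers a
question of Rei\ss{} (2013).
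\end{abstract}

\section{Introduction}

A model for a log price usually combines a Brownian term with jumps. In
pure-jump models, such as the variance gamma, normal inverse Gaussian and CGMY
models, infinitely many small jumps take the place of the Brownian term.
High-frequency data ought to tell us which of the two descriptions to use.

Let $X$ be an It\^o semimartingale on a filtered space
$(\Omega,\cF,(\cF_t),P)$, that is,
\begin{equation}\label{model}
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s
+\int_0^t\!\!\int_{|x|\le1}x\,(\mu-\nu)(ds,dx)
+\int_0^t\!\!\int_{|x|>1}x\,\mu(ds,dx),
\end{equation}
where $\mu$ is the jump measure and $\nu(dt,dx)=dt\,F_t(dx)$ is its
compensator. Write $c_t=\sigma_t^2$, $C_t=\int_0^tc_s\,ds$ and
$\Delta_sX=X_s-X_{s-}$. The jump activity index on the fixed interval $[0,T]$
is $\beta=\inf\{r>0:\sum_{s\le T}|\Delta_sX|^r<\infty\}\in[0,2]$. We wish to test
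\begin{equation}\label{hyp}
H_0:\ C_T>0\qquad\text{versus}\qquad H_1:\ C_T=0 .
\end{equation}

The tests of A\"it-Sahalia and Jacod (2010) and Cont and Mancini (2011) use
truncated power variations and need jumps of finite variation under $H_0$.
Jing, Kong and Liu (2012) count small increments. They allow infinite
variation, but require a local volatility bounded away from zero. Kong, Liu and
Jing (2015), cited below as KLJ, build on the realized characteristic function
estimator of Jacod and Todorov (2014). Their statistic is asymptotically
standard normal under $H_0$ and diverges under $H_1$ (their Theorem 3.3 and
Corollary 3.1). That result has three limitations.
\begin{itemize}
\item The volatility must be an It\^o semimartingale. Up to a part of finite
variation, the jumps must be integrals against stable-like processes with a
single index in $(1,2)$. Consistency is proved only when this stable-like part
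is present.
\item Microstructure noise is left as an open problem.
\item There is no optimality statement, and no indication of how small a
Brownian component can be detected.
\end{itemize}

Some results bear on the last point. For L\'evy processes of jump activity $r$,
Rei\ss{} (2013) detects a variance of order $(n\log n)^{-(2-r)/r}$ and asks
what is possible in less restrictive models. Following Neumann and Rei\ss{}
(2009), he notes that unrestricted pure-jump processes cannot be separated
\emph{uniformly} from diffusions. For estimating $C_T$ over bounded classes of
It\^o semimartingales with $r>1$, Jacod and Reiss (2014) give the lower bound
$(n\log n)^{-(2-r)/2}$ and the upper bound $n^{-(2-r)/2+\eps}$. Liu (2026,
Corollary 3.9) raises the lower bound to $n^{-(2-r)/2}$. Whether $n^{-1/2}$ is
attainable at $r=1$ is Problem 1 of Rei\ss{} (2013).

This paper addresses all three limitations. With a different statistic, we
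obtain the null limit of KLJ for every process of the form \eqref{model}, and
power one whenever $\beta<2$, with or without noise. Some restriction on the
alternative is unavoidable, even if no uniformity is required. We then
determine the minimax detection boundary with its exact constant, and the
minimax rate of estimation.

Section \ref{s2} defines the tests, Section \ref{s3} states the results and
Section \ref{s4} concludes. All proofs are in the Appendix. The data are
$X_{t_i}$, $0\le i\le n$, with $t_i=i\Delta_n$ and $\Delta_n=T/n$, and we put
$\Delta_i^nX=X_{t_i}-X_{t_{i-1}}$.

\section{Methodology}\label{s2}

The statistic of KLJ has two parts. A contrast between odd and even sampling
times supplies the null distribution, and a deliberately added vanishing term
supplies the power. We keep this division of tasks and replace both parts.

For the power we use the capped realized variance
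\[
V_n=\sum_{i=1}^n(\Delta_i^nX)^2\wedge\Delta_n ,
\]
a variant of the truncated variance of Mancini (2009). Its limit is positive
exactly when $C_T>0$. Given positive numbers $\gamma_n\to0$, we take
$V_n\le\gamma_n$ as evidence for $H_1$. Used alone, this rule has asymptotic
size zero. The second part serves only to produce a pivotal limit under $H_0$.

For that purpose let
\[
S_n=\sum_{i=1}^n(-1)^i\Delta_i^nX,\qquad
Q_n(x)=2^{-n}\,\#\Bigl\{\epsilon\in\{-1,1\}^n:
\sum_{i=1}^n\epsilon_i\Delta_i^nX\le x\Bigr\}.
\]
Alternating signs cancel the drift and attach an asymptotically random sign to
each jump. The limit of $S_n$ is therefore not Gaussian, but it is reproduced
by $Q_n$, the classical sign-change distribution [see Hoeffding (1952)]. No
jump has to be filtered out, so no model for the jumps is needed. Our
$p$-value and test statistic are
\begin{equation}\label{stat}
p_n=Q_n(S_n)\,\ind{V_n>\gamma_n},\qquad
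\cT_n=\Phi^{-1}(p_n)\in[-\infty,\infty],
\end{equation}
where $\Phi$ is the standard normal distribution function. We reject $H_0$ at
level $\alpha\in(0,1)$ if $\cT_n<-z_\alpha=\Phi^{-1}(\alpha)$.

To reach the exact detection boundary for jumps of activity $r$, we use a
modified power variation in place of $V_n$:
\begin{equation}\label{U}
U_n=\sum_{i=1}^nh_n^rf_{\ell_n}(\Delta_i^nX/h_n),\qquad
f_\ell(y)=\min\bigl(\ell^{2-r}y^2,\ |y|^r,\ \ell^r\bigr).
\end{equation}
Here $h_n$ is the largest possible scale of a Brownian increment and
$\ell_n\to\infty$. Both are specified in Theorem \ref{th5}.

\section{Main results}\label{s3}

\subsection{Model assumptions}

Our standing assumption says only that \eqref{model} makes sense.

\begin{assumption}\label{ass1}
$G_T<\infty$ almost surely, where
$G_t=\int_0^t\bigl(|b_s|+c_s+\int(x^2\wedge1)F_s(dx)\bigr)ds$.
\end{assumption}

The characteristics need not be c\`adl\`ag or even locally bounded. Minimax
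statements require bounded classes. For $r\in(0,2)$ and $A,B>0$, let
$\cS_r(A,B)$ consist of all It\^o semimartingales, on any filtered space, such
that for all $t\le T$,
\[
|b_t|\le A,\qquad \int(|x|^r\wedge1)F_t(dx)\le A,\qquad c_t\le B .
\]
These are the classes of Jacod and Reiss (2014), except that they bound the sum
of the three quantities. The difference does not affect rates.

\subsection{Main theorems}

We begin with the null distribution.

\begin{theorem}\label{th1}
Under Assumption \ref{ass1}, for any positive $\gamma_n\to0$, and in
restriction to $\{C_T>0\}$, the statistic $\cT_n$ converges stably in law to a
standard normal variable independent of $\cF$.
\end{theorem}

The behavior under $H_1$ is governed by
\[
\Lambda_t(h)=\int_0^t\Bigl(h|b_s|+\int(x^2\wedge h|x|\wedge h)F_s(dx)\Bigr)ds,
\qquad 0<h\le1 .
\]
By dominated convergence, $\Lambda_T(h)\to0$ almost surely as $h\to0$.

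\begin{theorem}\label{th2}
Under Assumption \ref{ass1}, $V_n=o_p(\gamma_n)$ on the set
\[
\Omega_\gamma=\bigl\{C_T=0,\ \Lambda_T(\Delta_n^{1/2})/\gamma_n\to0\bigr\}.
\]
Hence $P(\{\cT_n>-\infty\}\cap\Omega_\gamma)\to0$. Up to a null set,
$\Omega_\gamma$ contains
\begin{enumerate}
\item[(1)] $\{C_T=0,\ \sum_{s\le T}|\Delta_sX|^r<\infty\}$, if $r\in[1,2)$ and
$\gamma_nn^{1-r/2}\to\infty$;
\item[(2)] $\{C_T=0,\ \sum_{s\le T}(\Delta_sX)^2\log^+(1/|\Delta_sX|)<\infty\}$,
if $\gamma_n=1/\log n$.
\end{enumerate}
\end{theorem}

The set in (2) contains $\{C_T=0,\beta<2\}$, which gives the following.

\begin{corollary}\label{cor1}
Let $\gamma_n=1/\log n$. For every It\^o semimartingale,
\[
P(\cT_n<-z_\alpha\mid C_T>0)\to\alpha,\qquad
P(\cT_n<-z_\alpha\mid C_T=0,\ \beta<2)\to1,
\]
whenever the conditioning event has positive probability.
\end{corollary}

\begin{remark}
The null may now have rough volatility and jumps of any index, including 2. The
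alternatives include the variance gamma and normal inverse Gaussian processes,
and sums of stable processes with different indices above one. None of these
cases is covered by Corollary 3.1 of KLJ.
\end{remark}

Next suppose that we observe $Y_j=X_{t_j}+e_j^n$, where the errors are
$\cF$-measurable and, for some constant $K$,
\begin{equation}\label{noise}
E\bigl(e^n_{l}+\dots+e^n_{l+k-1}\bigr)^2\le Kk\qquad\text{for all }n,l,k .
\end{equation}
The errors may be serially dependent and may depend on $X$. We average locally,
in the spirit of Jacod et al.\ (2009). Put $m=\lfloor n^{1/4}\rfloor$ and
$k=\lfloor n^{2/3}\rfloor$. For $0\le i<m$, let $\bar Y_i$ be the mean of the
first $k$ observations made at or after time $iT/m$, and let $\bar Y_m$ be the
mean of the last $k$ observations.

\begin{theorem}\label{th3}
Assume Assumption \ref{ass1}, \eqref{noise} and $\Delta_m\le\gamma_m\to0$.
Compute $V_m$ and $\cT_m$ with $\bar Y_i-\bar Y_{i-1}$ in place of
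$\Delta_i^mX$. Then the conclusions of Theorems \ref{th1} and \ref{th2} and of
Corollary \ref{cor1} remain true.
\end{theorem}

One would like to drop the condition $\beta<2$ as well. The next theorem shows
that this is impossible and identifies the obstruction. A \emph{test} is a
sequence of Borel functions $\phi_n:\mathbb R^n\to[0,1]$ of the increments,
giving the probability of rejecting $H_0$. It has \emph{level $\alpha$} if
$\limsup_nE\phi_n\le\alpha$ for each fixed L\'evy process with $c>0$. It is
\emph{regular} if each $\phi_n$ is continuous Lebesgue-almost everywhere.

\begin{theorem}\label{th4}
Let $\alpha\in(0,1)$.
\begin{enumerate}
\item[(1)] For every test of level $\alpha$ there is a pure-jump L\'evy process
under which $\liminf_nE\phi_n\le\alpha$.
\item[(2)] For a family $\cP$ of pure-jump L\'evy processes, the following are
equivalent.
\begin{enumerate}
\item[(a)] Some regular test of level $\alpha$ has $E\phi_n\to1$ under every
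member of $\cP$.
\item[(b)] There is a function $\omega\ge0$ with $\omega(0+)=0$ such that the
L\'evy measure of every member satisfies
$\int_{|x|\le h}x^2F(dx)=O(\omega(h))$ as $h\to0$. The implied constant may
depend on the member.
\item[(c)] For some $\gamma_n\to0$, the test based on \eqref{stat} is consistent
against every member of $\cP$.
\end{enumerate}
\end{enumerate}
\end{theorem}

We now ask how small a Brownian component can be detected. Since $C_T$ is
random, we define the minimax risk of testing $C_T\ge\rho$ against $C_T=0$ over
$\cS=\cS_r(A,B_n)$ by
\[
\cR_n(\rho)=\inf_{\phi_n}\Bigl\{\sup_{X\in\cS}E\bigl[\phi_n\ind{C_T\ge\rho}\bigr]
+\sup_{X\in\cS}E\bigl[(1-\phi_n)\ind{C_T=0}\bigr]\Bigr\}.
\]
The answer involves the constant
\begin{equation}\label{kappa}
\kappa_r=\sup\Bigl\{\frac{E\tau}{E|W_\tau|^r}:\
\tau\le1\text{ a stopping time of }W,\ E\tau>0\Bigr\}.
\end{equation}
This is a finite-horizon relative of the best constants in the Brownian moment
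inequalities of Davis (1976).

\begin{theorem}\label{th5}
Let $r\in(0,2)$ and $A>0$. Put $h_n=(B_n\Delta_n)^{1/2}$ and suppose that
\[
\theta_n=h_n^r+\Delta_nh_n^{-r}+\Delta_nh_n^{r-2}\to0,
\]
which holds in particular for constant $B_n$. Let
\[
\rho_n^*=\kappa_r\,A\,T\,(B_n\Delta_n)^{1-r/2}.
\]
Then for every $\eps\in(0,1)$,
\[
\cR_n\bigl((1+\eps)\rho_n^*\bigr)\to0,\qquad
\cR_n\bigl((1-\eps)\rho_n^*\bigr)\to1 .
\]
The first limit is achieved by rejecting $H_0$ when $U_n\le(1+\eps/2)AT$, with
$\ell_n=\theta_n^{-1/11}$ in \eqref{U}.
\end{theorem}

\begin{proposition}\label{prop1}
For $r\in(0,2)$,
\[
\frac{2^{1-r/2}}{\Gamma(1+r/2)}\le\kappa_r\le6^{1-r/2},
\]
with equality on the left if $r\le1$. In particular, $\kappa_1=\sqrt{8/\pi}$.
\end{proposition}

\begin{remark}
For $r\ge1$, any $B_n$ with $n^{-(2-r)/r}\ll B_n\ll n$ is allowed, and then
$\rho_n^*=o(B_n)$. A Brownian component whose spot variance is at most a fixed
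multiple of $C_T$ can thus be detected at any prescribed size
$\gg n^{-(2-r)/r}$. So the power of $n$ found by Rei\ss{} (2013) for L\'evy
processes extends to semimartingales. The larger boundary for constant $B_n$ is
caused by volatility that arrives in short bursts.
\end{remark}

Our last result shows that testing is strictly easier than estimating $C_T$.

\begin{theorem}\label{th6}
Let $r\in[1,2)$, $A,B>0$ and $w_n=(\log n/n)^{1-r/2}$. There are estimators
$\hat C_n$ and constants $K,\delta>0$ such that, for large $n$,
\[
\sup_{X\in\cS_r(A,B)}E|\hat C_n-C_T|\le Kw_n,
\]
while every sequence of estimators $\tilde C_n$ satisfies
\[
\liminf_n\sup_{X\in\cS_r(A,B)}P\bigl(|\tilde C_n-C_T|\ge\delta w_n\bigr)\ge\tfrac12 .
\]
\end{theorem}

\begin{remark}
The lower bound exceeds that of Liu (2026) by the factor $(\log n)^{1-r/2}$.
At $r=1$ it rules out the uniform rate $n^{-1/2}$, which answers Problem 1 of
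Rei\ss{} (2013) in the negative for these classes. Like Liu, we use two models
adapted to the grid whose observations have exactly the same law. Liu lets
price-dependent jumps imitate additional variance. We let a path-dependent
volatility imitate jumps of size $\sqrt{\Delta_n\log n}$.
\end{remark}

\subsection{Choice of tuning parameters}

The statistic \eqref{stat} has one tuning sequence, and $\gamma_n=1/\log n$
requires no knowledge of $\beta$. The proofs of Theorems \ref{th1} and
\ref{th2} are unchanged if $\gamma_n$ is multiplied by a statistic with a
finite positive limit in probability, which can serve to fix the scale. The
value $Q_n(S_n)$ can be approximated by drawing random signs. Its limit law is
unaffected if the number of draws tends to infinity.

\section{Conclusion and discussion}\label{s4}

Problem \eqref{hyp} can be solved with no assumption under the null, and under
the alternative with only a bound on how fast the variance of the small jumps
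vanishes. The level in Corollary \ref{cor1} is pointwise, as in KLJ, and
Theorem \ref{th5} gives the uniform theory. All results are asymptotic, and we
make no claim about finite-sample performance. Some questions remain.
\begin{itemize}
\item For $1<r<2$ we have no closed form for \eqref{kappa}.
\item The lower bounds in Theorems \ref{th5} and \ref{th6} use volatilities that
vary within a sampling interval. Smoother subclasses can have better rates.
\item Theorem \ref{th3} gives level and consistency under noise, but not the
optimal separation rate.
\end{itemize}

\appendix
\section{Appendix: Proofs of main theorems}

The constant $K$ may change from line to line. Put $X^c=\int\sigma\,dW$ and
$X'=X-X_0-X^c$. Note that $X^c\equiv0$ almost surely on $\{C_T=0\}$. For
$h\in(0,1]$ we write
\begin{equation}\label{dec}
X'=D^h+M^h+J^h .
\end{equation}
Here $J^h$ is the sum of the jumps of modulus greater than $h$, $M^h$ is the
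compensated sum of the other jumps, and
$D^h_t=\int_0^t(b_s-\int_{h<|x|\le1}xF_s(dx))\,ds$. We will use the inequality
\begin{equation}\label{interp}
x^2\wedge h|x|\wedge h\le h^{2-r}(|x|^r\wedge1),\qquad 1\le r\le2 .
\end{equation}

\begin{lemma}\label{lem1}
Let $g_1,\dots,g_m$ be Borel functions on $[0,T]$, bounded by $1$, such that the
sets $\{g_i\ne0\}$ are disjoint with union $I$. Put
$\Sigma_t=\sum_i(\int_0^tg_i\,dX')^2\wedge h^2$. For every stopping time
$\tau\le T$ and all $\gamma,\eps>0$,
\[
E\Sigma_\tau\le6E\int_0^\tau\mathbf 1_I\,d\Lambda(h),\qquad
P\bigl(\Sigma_T>\gamma,\ \Lambda_T(h)\le\eps\gamma\bigr)\le6\eps .
\]
\end{lemma}

\begin{proof}
Apply $(x+y+z)^2\wedge h^2\le3(h|x|+y^2+h^2\ind{z\ne0})$ to the three terms of
\eqref{dec}. Then $E\Sigma_\tau$ is at most
\[
3E\int_0^\tau\mathbf 1_I(t)\Bigl(h|b_t|+h\int_{h<|x|\le1}|x|F_t(dx)
+\int_{|x|\le h}x^2F_t(dx)+h^2F_t(|x|>h)\Bigr)dt,
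\]
which gives the first bound. For the second, take
$\tau=T\wedge\inf\{t:\Lambda_t(h)>\eps\gamma\}$ and use the continuity of
$\Lambda(h)$ and Markov's inequality.
\end{proof}

\subsection{Proof of results under $H_0$}

Since $G$ is continuous, we may assume by stopping that $G_T$ is bounded. For
each $\eta>0$ there is then a process
$\bar\sigma=\sum_j\zeta_j\mathbf 1_{(s_j,s_{j+1}]}$, with finitely many
deterministic $s_j$ and bounded $\cF_{s_j}$-measurable $\zeta_j$, such that
$E\int_0^T(\sigma_t-\bar\sigma_t)^2dt\le\eta$. Let $\mathcal N$ denote a
standard normal variable.

\begin{lemma}\label{lem2}
$V_n\to\int_0^T\psi(c_t)\,dt$ in probability, where
$\psi(c)=E(c\mathcal N^2\wedge1)$.
\end{lemma}

\begin{proof}
Write $V_n(Y)$ for the statistic computed from a process $Y$. By Minkowski's
inequality, $V_n(\cdot)^{1/2}$ is subadditive. Lemma \ref{lem1} gives
$V_n(X')=o_p(1)$, and $EV_n(\int(\sigma-\bar\sigma)dW)\le\eta$. The law of large
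numbers on each $(s_j,s_{j+1}]$, conditionally on $\cF_{s_j}$, gives
$V_n(\int\bar\sigma\,dW)\to\int_0^T\psi(\bar\sigma_t^2)dt$. Since
$x\mapsto\psi(x^2)$ is Lipschitz, we may let $\eta\to0$.
\end{proof}

Let $Q$ be the random distribution function with characteristic function
\[
\chi(u)=e^{-u^2C_T/2}\prod_{s\le T}\cos(u\Delta_sX).
\]
It is the law, given $\cF$, of $C_T^{1/2}\mathcal N$ plus the sum of the jumps
with independent random signs. On $\{C_T>0\}$ it is continuous.

\begin{lemma}\label{lem3}
$S_n$ converges stably to a variable $S$ with conditional distribution function
$Q$ given $\cF$.
\end{lemma}

\begin{proof}
The treatment of the Brownian part goes back to Rootz\'en (1980). Let
$H^n_t=(-1)^{\lceil t/\Delta_n\rceil}$, so that $S_n=\int_0^TH^n\,dX$. For
$d\ge1$ and $f\in L^1(\mathbb R_+^d)$,
\begin{equation}\label{RL}
\int f(u_1,\dots,u_d)H^n_{u_1}\cdots H^n_{u_d}\,du\to0,
\end{equation}
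as one checks for indicators of boxes and extends by density.

By the Grigelionis representation [Jacod and Protter (2012), Theorem 2.1.2],
after extending the space we may assume that $X$ jumps only at the times of the
atoms of an $(\cF_t)$-Poisson measure $\mathfrak p$ with intensity $dt\,dz$.
Such a measure is independent of the $(\cF_t)$-Brownian motion $W$.

Fix $\eta\in(0,1)$. Let $T_1<T_2<\cdots$ be the times of the atoms with
$|z|\le z_0$, and put $\xi_l=\Delta_{T_l}J^\eta\,\ind{T_l\le T}$. If $z_0$ and
then $l_0$ are large, all jumps of $J^\eta$ in $[0,T]$ occur among
$T_1,\dots,T_{l_0}$ with probability at least $1-\eta$. On that event $S_n$
differs from
\[
\bar S_n=\sum_j\zeta_j\int_{s_j}^{s_{j+1}}H^n\,dW+\sum_{l\le l_0}\xi_lH^n_{T_l}
\]
by $\int H^n\,dD^\eta+\int H^n\,dM^\eta+\int H^n(\sigma-\bar\sigma)\,dW$. The
first integral tends to zero almost surely by \eqref{RL}. The other two tend to
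zero in $L^2$ as $\eta\to0$, uniformly in $n$.

The vector $(\int_{s_j}^{s_{j+1}}H^n\,dW)_j$ has the law of the increments of
$W$. It is jointly Gaussian with $W$, and its covariance with each $W_t$ tends
to zero. So it converges $\sigma(W)$-stably to an independent copy of these
increments. The vector $(T_l)_{l\le l_0}$ has a density. Hence \eqref{RL} gives
$E[Z\prod_{l\in I}H^n_{T_l}]\to0$ for bounded $Z$ and nonempty $I$, and
$(H^n_{T_l})_l$ converges $\sigma(\mathfrak p)$-stably to independent random
signs. By independence the two convergences hold jointly, stably with respect to
$\sigma(W,\mathfrak p)$. Both vectors are measurable with respect to this
$\sigma$-field, so the convergence is $\cF$-stable. Therefore, for bounded $Z$,
\[
E\bigl[Ze^{iu\bar S_n}\bigr]\to
E\Bigl[Z\exp\Bigl(-\frac{u^2}2\int_0^T\bar\sigma_t^2dt\Bigr)
\prod_{l\le l_0}\cos(u\xi_l)\Bigr].
\]
Letting $\eta\to0$ gives $E[Ze^{iuS_n}]\to E[Z\chi(u)]$.
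\end{proof}

\begin{lemma}\label{lem4}
$\sup_x|Q_n(x)-Q(x)|\to0$ in probability on $\{C_T>0\}$.
\end{lemma}

\begin{proof}
Every subsequence has a further subsequence along which
$\sum_i(\Delta_i^nX)^2\to C_T+\sum_{s\le T}(\Delta_sX)^2$ almost surely. Fix a
path on which this holds, and a small $\eta$ that is not the modulus of a jump.
The increments of modulus greater than $\eta$ converge to the finitely many
jumps of modulus greater than $\eta$. Hence the sum of the squares of the other
increments tends to $C_T+\sum_s(\Delta_sX)^2\ind{|\Delta_sX|\le\eta}$. For
$|y|\le\eta$ we have $\log\cos(uy)=-\frac12u^2y^2(1+O(u^2\eta^2))$. Letting
$\eta\to0$, we get $\prod_i\cos(u\Delta_i^nX)\to\chi(u)$ for all $u$. The
product is the characteristic function of $Q_n$. So $Q_n\to Q$ weakly, and
uniformly if $Q$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
On $\{C_T>0\}$ the limit in Lemma \ref{lem2} is positive, so
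$p_n=Q(S_n)+o_p(1)$ by Lemma \ref{lem4}. On this set $Q(x)$ is $\cF$-measurable
and continuous in $x$. Lemma \ref{lem3} therefore shows that $p_n\to Q(S)$
stably. Given $\cF$, the variable $Q(S)$ is uniform on $(0,1)$.
\end{proof}

\subsection{Proof of results under $H_1$ and under noise}

\begin{proof}[Proof of Theorem \ref{th2}]
On $\{C_T=0\}$ we have $V_n=V_n(X')$. For $\delta,\eps>0$, Lemma \ref{lem1}
gives
\[
P(\{V_n>\delta\gamma_n\}\cap\Omega_\gamma)\le6\eps
+P(\{\Lambda_T(\Delta_n^{1/2})>\eps\delta\gamma_n\}\cap\Omega_\gamma).
\]
The last term tends to zero, which proves the first claim.

For bounded $g\ge0$, the integral $\int_0^T\!\int g\,dF_t\,dt$ is almost surely
finite on $\{\sum_{s\le T}g(\Delta_sX)<\infty\}$. This follows by stopping the
sum when it exceeds a given level and taking expectations. Taking
$g(x)=|x|^r\wedge1$ and using \eqref{interp} proves (1). For (2), take
$g(x)=x^2\log^+(1/|x|)$ and note that
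\[
\log(1/h)\,(x^2\wedge h|x|\wedge h)\le(x^2\wedge1)+g(x).
\]
Dominated convergence gives $\log(1/h)\Lambda_T(h)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Again let $G_T$ be bounded. We have $\bar Y_i=X_{iT/m}+d_i$ with
$d_i=\bar e_i+\int g_i\,dX$. Here $E\bar e_i^2\le K/k$, and for large $n$ the
$g_i$ are as in Lemma \ref{lem1}, with a set $I$ of length at most
$(m+1)k\Delta_n\to0$. Hence $E\int_IdG\to0$. Using \eqref{dec} with $h=1$, we
deduce that $\sum_i(\int g_i\,dX)^2$ and $\sum_ia_i\int g_i\,dX$ are $o_p(1)$
for any deterministic $|a_i|\le2$. Also
$E\sum_i|\bar e_i|\le Kmk^{-1/2}\to0$.

It follows that the alternating sum changes by $o_p(1)$ and that the vector of
increments changes by $o_p(1)$ in Euclidean norm. This norm bounds the change in
$V_m^{1/2}$. It also equals the $L^2$ distance, given $\cF$, between the two
randomly signed sums. So Lemmas \ref{lem2}--\ref{lem4} and Theorem \ref{th1}
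carry over.

On $\{C_T=0\}$, the square root of the new $V_m$ is at most
\[
V_m(X')^{1/2}+2\Bigl(\sum_i\Bigl(\int g_i\,dX'\Bigr)^2\wedge\Delta_m\Bigr)^{1/2}
+2\Bigl(\sum_i\bar e_i^2\Bigr)^{1/2}.
\]
On $\Omega_\gamma$ the first two terms are $o_p(\gamma_m^{1/2})$ by Lemma
\ref{lem1}. So is the third, because $m/k=o(\Delta_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
(1) Let $N^1,N^2,\dots$ be independent standard Poisson processes, independent
of $W$. For $1=\lambda_1\le\lambda_2\le\cdots$ define the subordinators
\[
R_t=\sum_{j\ge1}\frac{N^j_{\lambda_jt}}{2^j\lambda_j},\qquad
R^k_t=\sum_{j\le k}\frac{N^j_{\lambda_jt}}{2^j\lambda_j}+2^{-k}t .
\]
Then $E(R_t-R_t^k)^2\le t/\lambda_{k+1}$. The Gaussian variance of a
subordinated Brownian motion equals the drift of the subordinator. So
$W\circ R^k$ is a L\'evy process with $c=2^{-k}$, and $W\circ R$ is pure-jump.

Let $\pi_n(v)$ be the expectation of $\phi_n$ for independent centered normal
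increments with variances $v_1,\dots,v_n$. By Scheff\'e's lemma, $\pi_n$ is
continuous on $(0,\infty)^n$. Given $\lambda_1,\dots,\lambda_k$, choose
$n_k>n_{k-1}$ such that $E\pi_{n_k}((\Delta_i^{n_k}R^k)_i)\le\alpha+1/k$. The
increments of $R^k$ are positive. We can therefore take $\lambda_{k+1}$ so large
that $E\pi_{n_k}((\Delta_i^{n_k}R)_i)\le\alpha+2/k$, whatever the later
$\lambda_j$ are. The process $W\circ R$ has the required property.

(2) (a)$\Rightarrow$(b). With positive probability a L\'evy process has no jump
of modulus greater than $1$ in $[0,T]$. Removing these jumps therefore preserves
$E(1-\phi_n)\to0$, and we may assume that all L\'evy measures are carried by
$[-1,1]$. We use a countable decomposition, as in Dembo and Peres (1994). Let
$\cP_N$ consist of the members with
\[
|b|+\int x^2F(dx)\le N,\qquad E\phi_n\ge(1+\alpha)/2\ \text{ for all }n\ge N .
\]
Then $\cP=\bigcup_N\cP_N$. Put
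$\omega_N(h)=\sup_{\cP_N}\int_{|x|\le h}x^2F(dx)\le N$, with
$\sup\emptyset=0$.

Suppose that $\omega_N(0+)>0$. By compactness, there are members of $\cP_N$
whose drifts converge and whose measures $x^2F(dx)$ converge weakly to a measure
with an atom at $0$. The function $(e^{iux}-1-iux)/x^2$ extends continuously to
$x=0$, so the increments converge in law to those of a L\'evy process with
$c>0$. These have a density and $\phi_n$ is regular. Thus the limit process has
$E\phi_n\ge(1+\alpha)/2$ for all $n\ge N$, contradicting the level. Hence
$\omega_N(0+)=0$ for all $N$, and $\omega=\sum_N2^{-N}\omega_N$ satisfies (b).

(b)$\Rightarrow$(c). We have
$\Lambda_T(h)\le T\int_{|x|\le\sqrt h}x^2F(dx)+\sqrt h\,G_T$. Apply Theorem
\ref{th2} with $\gamma_n=(\omega(\Delta_n^{1/4})+\Delta_n^{1/4})^{1/2}$.

(c)$\Rightarrow$(a). The level follows from Theorem \ref{th1}. The test is
regular because $Q_n(S_n)$ is locally constant off finitely many hyperplanes and
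the boundary of $\{V_n\le\gamma_n\}$ is a null set.
\end{proof}

\subsection{Proof of the detection boundary}

If $M$ is a continuous martingale with $M_0=0$ and $\langle M\rangle_1\le1$, then
$M^4-6\langle M\rangle M^2+3\langle M\rangle^2$ is a martingale, so
\begin{equation}\label{four}
EM_1^4\le6EM_1^2=6E\langle M\rangle_1 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop1}]
The upper bound follows from \eqref{four} and H\"older's inequality,
$E\tau\le(E|W_\tau|^r)^{2/(4-r)}(EW_\tau^4)^{(2-r)/(4-r)}$.

For the rest we use excursion theory [Revuz and Yor (1999), Chapter XII]. Under
It\^o's measure the excursions longer than $s$ have mass $c_0s^{-1/2}$.
Conditionally on this event, the modulus at time $s$, divided by $\sqrt s$, has
density $ye^{-y^2/2}$, whose $r$th moment is $\mu_r=2^{r/2}\Gamma(1+r/2)$. Given
$\tau\le1$, put $\tau'=1\wedge\inf\{t\ge\tau:W_t=0\}$. Up to a null set,
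$[0,\tau']$ is the union of the excursion intervals that begin before $\tau$,
cut off at time $1$. With $L$ the local time at zero, the compensation formula
gives
\[
E\tau'=2c_0E\int_0^\tau(1-t)^{1/2}dL_t,\qquad
E|W_{\tau'}|^r=c_0\mu_rE\int_0^\tau(1-t)^{(r-1)/2}dL_t .
\]
For deterministic $\tau\downarrow0$ the ratio tends to $2/\mu_r$, which is the
lower bound. For every $\tau$ the ratio is at most $2/\mu_r$. If $r\le1$, then
$|W|^r$ is a supermartingale between $\tau$ and $\tau'$. In that case
$E\tau\le E\tau'\le(2/\mu_r)E|W_{\tau'}|^r\le(2/\mu_r)E|W_\tau|^r$.
\end{proof}

The next two lemmas extend the inequality $E\tau\le\kappa_rE|W_\tau|^r$ to
arbitrary starting points and to the function $f_\ell$, with asymptotically no
loss in the constant.

\begin{lemma}\label{lem5}
Let $Y=Y_0+N+L\ge0$, where $L$ is nondecreasing and $N$ is a continuous
martingale with $N_0=0$ and $\langle N\rangle_1\le1$. Then
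$E\langle N\rangle_1\le\kappa_rEY_1^r$.
\end{lemma}

\begin{proof}
For $s\le1$ we have $Y_1\ge Y_1-Y_s\ge N_1-N_s$. By the Dambis--Dubins--Schwarz
theorem, $N=\tilde W_{\langle N\rangle}$, where $\tilde W$ is a Brownian motion
for a filtration in which $\tau=\langle N\rangle_1$ is a stopping time. Thus
$Y_1\ge\varrho_\tau$, where $\varrho_t=\tilde W_t-\min_{s\le t}\tilde W_s$. By
L\'evy's theorem, $\varrho$ is Markov in that filtration with the semigroup of
$|W|$. The value $\sup_{\tau\le1}E(\tau-\kappa_r\varrho_\tau^r)$ depends only on
the semigroup, as one sees by rounding $\tau$ up to a dyadic grid and using
backward induction. By \eqref{kappa} this value is zero.
\end{proof}

\begin{lemma}\label{lem6}
There are numbers $k(\ell)$, with $k(\ell)\to1/\kappa_r$ as $\ell\to\infty$, such
that
\[
E\bigl[f_\ell(M_1)\mid\cF_0\bigr]\ge k(\ell)\,E\bigl[\langle M\rangle_1\mid\cF_0\bigr]
\]
whenever $M$ is adapted and $M-M_0$ is a continuous martingale with
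$\langle M\rangle_1\le1$.
\end{lemma}

\begin{proof}
By conditioning on events in $\cF_0$, it suffices to compare expectations. Replace
$M$ by the process that equals $M_0-M$ until $M$ first hits $M_0/2$, and equals
$M$ afterwards. This is a martingale starting at zero, with the same quadratic
variation and no larger modulus. Since $f_\ell$ increases with $|y|$, we may
assume that $M_0=0$.

Let $a=1/\ell<1$, $q=E\langle M\rangle_1$ and
$f^0(y)=\min(a^{r-2}y^2,|y|^r)$. By Tanaka's formula, Lemma \ref{lem5} applies
to $Y=(|M|-a)^+$ and gives
\[
E\int_0^1\ind{|M_t|>a}\,d\langle M\rangle_t\le\kappa_rEf^0(M_1).
\]
Let $g(y)=y^2$ for $|y|\le a$ and $g(y)=2a|y|-a^2$ otherwise. Considering the
ranges $|y|\le a$, $a<|y|\le\sqrt a$ and $|y|>\sqrt a$, we find
$g(y)\le a^{1-r/2}f^0(y)+2\sqrt a\,y^2$. By the It\^o--Tanaka formula,
\[
E\int_0^1\ind{|M_t|\le a}\,d\langle M\rangle_t=Eg(M_1)
\le a^{1-r/2}Ef^0(M_1)+2\sqrt a\,q .
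\]
Adding the two bounds yields $(1-2\sqrt a)q\le(\kappa_r+a^{1-r/2})Ef^0(M_1)$.
Finally, $f^0(y)-f_\ell(y)\le\ell^{r-4}y^4$. By \eqref{four} we may take
\[
k(\ell)=\frac{1-2\ell^{-1/2}}{\kappa_r+\ell^{r/2-1}}-6\ell^{r-4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th5}]
We drop the index $n$ from $h,\ell,\theta$. In Steps 1--3 all estimates are
uniform over $\cS_r(A,B_n)$. Put
\[
f(x)=h^rf_\ell(x/h),\qquad d=\sup f=(\ell h)^r,\qquad
\eta=h/\ell^2,\qquad q=A\Delta_n\eta^{-r}.
\]
The jump intensity of $J=J^\eta$ is at most $q/\Delta_n$. So the conditional
probability, given $\cF_{t_{i-1}}$, that $J$ jumps at least twice in
$(t_{i-1},t_i]$ is at most $q^2$. Since $\ell^{10}\theta\to0$,
\begin{equation}\label{small}
d\to0,\qquad q\ell^{2-r}\to0,\qquad
ndq^2=TA^2\ell^{5r}\Delta_nh^{-r}\to0 .
\end{equation}

\emph{Step 1: Removing the drift and the small jumps.} Let
$\zeta_i=f(\Delta_i^nX^c+\Delta_i^nJ)$ and $U_n'=\sum_i\zeta_i$. The function
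$\sqrt f$ is Lipschitz with constant $(h/\ell)^{r/2-1}$. By Minkowski's
inequality,
\begin{align*}
E\bigl(\sqrt{U_n}-\sqrt{U_n'}\bigr)^2
&\le(h/\ell)^{r-2}\sum_iE(\Delta_i^nM^\eta+\Delta_i^nD^\eta)^2\\
&\le K(h/\ell)^{r-2}\bigl(\eta^{2-r}+\Delta_n+\Delta_n\eta^{2-2r}\bigr)
\le K(\ell^{r-2}+\ell^4\theta)\to0 .
\end{align*}

\emph{Step 2: The alternative.} On $\{C_T=0\}$, the sum $U_n'$ is at most
$\sum_{s\le T}f(\Delta_sJ)$ plus $d$ times the number of intervals in which $J$
jumps at least twice. The second term is $o_p(1)$ by \eqref{small}. For large
$n$ we have $f(x)\le|x|^r\wedge1$. So the first term has compensator at most
$AT$, and differs from it by a variable with second moment at most $dAT$. Hence
$U_n'\le AT+o_p(1)$ on $\{C_T=0\}$.

\emph{Step 3: The null.} Fix $i$ and write $E_{i-1}$ for expectation given
$\cF_{t_{i-1}}$. Let $M_t=X^c_t-X^c_{t_{i-1}}$, and let $\tau$ be the first jump
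time of $J$ after $t_{i-1}$. Then
\begin{align*}
\zeta_i\ge{}&f(M_{\tau\wedge t_i})+f(M_{t_i}+\Delta_\tau J)\ind{\tau\le t_i}\\
&-f(M_\tau)\ind{\tau\le t_i}
-d\,\ind{J\text{ jumps at least twice in }(t_{i-1},t_i]} .
\end{align*}
Since $\Delta_i^nC\le h^2$, Lemma \ref{lem6} applies after scaling. We apply it
to the first term, and conditionally on $\cF_\tau$ to the second. The two
quadratic variations add up to $\Delta_i^nC$, so these terms together have
conditional mean at least $k(\ell)E_{i-1}\zeta_i'$, where
$\zeta_i'=h^{r-2}\Delta_i^nC$. As $M$ is predictable, the compensation formula
gives
\[
E_{i-1}\bigl[f(M_\tau)\ind{\tau\le t_i}\bigr]
\le\frac q{\Delta_n}\int_{t_{i-1}}^{t_i}E_{i-1}f(M_t)\,dt
\le q\ell^{2-r}E_{i-1}\zeta_i' .
\]
Summing over $i$ and using \eqref{small}, we obtain
\begin{equation}\label{means}
\sum_iE_{i-1}\zeta_i\ge\bigl(\kappa_r^{-1}-o(1)\bigr)\sum_iE_{i-1}\zeta_i'-o(1).
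\end{equation}

Let $\xi_i\in[0,d]$ be adapted, $\bar\xi=\sum_iE_{i-1}\xi_i$ and
$\delta\in(0,1)$. By convexity,
$E_{i-1}e^{\pm\delta\xi_i/d}\le\exp((e^{\pm\delta}-1)E_{i-1}\xi_i/d)$. Also
$e^{\pm\delta}-1\le\pm\delta+\delta^2$. Markov's inequality for the resulting
supermartingales gives
\[
P\Bigl(\Bigl|\sum_i\xi_i-\bar\xi\Bigr|>\delta\bar\xi+\delta\Bigr)
\le2e^{-\delta^2/d}\to0 .
\]
Apply this to $\zeta_i$ and to $\zeta_i'$, with $\delta$ small and fixed. On
$\{C_T\ge(1+\eps)\rho_n^*\}$ we have
$\sum_i\zeta_i'\ge(1+\eps)\kappa_rAT$. By \eqref{means}, we get
$U_n'\ge(1+3\eps/4)AT$ on this set, outside an event of vanishing probability.
With Steps 1 and 2, both error probabilities of the test tend to zero.

\emph{Step 4: The lower bound.} Choose $\tau$ in \eqref{kappa} with
$E\tau>(1-\eps/2)\kappa_rE|W_\tau|^r$, and let $(W^i,\tau^i)$ be independent
copies of $(W,\tau)$. Put
\[
\lambda=\frac A{h^rE|W_\tau|^r},\qquad p=1-e^{-\lambda\Delta_n}.
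\]
As $\theta\to0$, we have $\lambda\Delta_n\to0$ and $np\sim\lambda T\to\infty$.

Define $X^1$ by starting an independent exponential clock of rate $\lambda$ at
each $t_{i-1}$. If it rings before $t_i$, the process jumps by $hW^i_{\tau^i}$.
Otherwise it does not move. Then $c=0$ and $\int|x|^rF_t(dx)\le A$. Since
$EW_\tau=0$, we have $|b_t|\le\lambda h^2\le A$ for large $n$.

Define the continuous martingale $X^0$ by
\[
X^0_t-X^0_{t_{i-1}}=I_i\,h\,W^i_{\tau^i\wedge((t-t_{i-1})/\Delta_n)},
\qquad t\in[t_{i-1},t_i],
\]
with independent Bernoulli$(p)$ variables $I_i$. Its spot variance takes the
values $0$ and $B_n$. Both processes belong to $\cS_r(A,B_n)$, and their
increments have exactly the same joint law. For $X^0$, the variable
$C_T=h^2\sum_iI_i\tau^i$ has mean
\[
h^2npE\tau\sim ATh^{2-r}E\tau/E|W_\tau|^r>(1-\eps/2)\rho_n^*,
\]
and its variance divided by its squared mean is at most $1/(npE\tau)\to0$. Hence
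\[
\cR_n\bigl((1-\eps)\rho_n^*\bigr)\ge
P\bigl(C_T(X^0)\ge(1-\eps)\rho_n^*\bigr)\to1.
\]
A constant test shows that $\cR_n\le1$.
\end{proof}

\subsection{Proof of the estimation rate}

Let $\varphi$ be the standard normal density and $\bar\Phi=1-\Phi$.

\begin{lemma}\label{lem7}
There is an absolute constant $L\ge1$ with the following property. For $a>0$ and
$0\le p\le\frac12\wedge e^{-a^2}$, there is an odd smooth function $\Psi$ with
$0\le\Psi'\le L$ such that $\Psi(\mathcal N)$ has density
\[
m(x)=(1-p)\varphi(x)+\tfrac p2\varphi(x-a)+\tfrac p2\varphi(x+a).
\]
\end{lemma}

\begin{proof}
Put $\bar M(x)=\int_x^\infty m$ and define $\Psi$ by
$\bar M(\Psi(z))=\bar\Phi(z)$. Recall that
$\bar\Phi(y)\asymp\varphi(y)/(1+y)$ for $y\ge0$. We claim that
$\bar M(x)\le Km(x)/(1+x)$ for $x\ge0$. If $x\ge6a/5$, the points $x$ and
$x\pm a$ are all at least $x/6$, and the claim holds for each component of $m$.
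If $x\le6a/5$, then $p\le e^{-25x^2/36}\le K\varphi(x)/(1+x)$, and we use
$\bar M\le\bar\Phi+p$ and $m\ge\varphi/2$.

For $z\ge0$ let $x=\Psi(z)$. Since $\bar M\ge\bar\Phi$ on $[0,\infty)$, we have
$x\ge z$. Therefore
\[
\Psi'(z)=\frac{\varphi(z)}{\bar\Phi(z)}\cdot\frac{\bar M(x)}{m(x)}
\le K\,\frac{1+z}{1+x}\le K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th6}]
\emph{Lower bound.} Put
\[
s=(B\Delta_n)^{1/2}/L,\qquad a^2=(1-r/2)\log n,\qquad
\lambda=A(sa)^{-r},\qquad p=1-e^{-\lambda\Delta_n}.
\]
Then $p\le Ka^{-r}e^{-a^2}$, so Lemma \ref{lem7} applies for large $n$. Let $X^1$
be $\sqrt B\,W/L$ plus an independent jump process built from clocks of rate
$\lambda$ as in Step 4 above, with symmetric jumps $\pm sa$. It belongs to
$\cS_r(A,B)$ and has $C_T(X^1)=ns^2$. The variables $\Delta_i^nX^1/s$ are
independent with density $m$.

Following Bass (1983), let $M_t=E[\Psi(W_1)\mid W_u,\,u\le t]$ for $t\le1$. Then
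$M_0=0$, $d\langle M\rangle_t\le L^2dt$, the variable $M_1$ has density $m$, and
$E\langle M\rangle_1=1+pa^2$. Let $X^0$ follow an independent copy of
$sM_{(t-t_{i-1})/\Delta_n}$ on each sampling interval. It is a continuous
martingale in $\cS_r(A,B)$ whose increments have the same joint law as those of
$X^1$. Its integrated volatility is a sum of $n$ independent variables in
$[0,B\Delta_n]$, so
\[
C_T(X^0)-C_T(X^1)=ns^2pa^2+O_p(n^{-1/2}).
\]
Here $ns^2pa^2\sim AT(sa)^{2-r}\asymp w_n$, and $w_n\sqrt n\to\infty$ because
$r\ge1$. Any estimator has the same law under both models. With probability at
least $1/2$ it lies on one particular side of $ns^2(1+pa^2/2)$. It then misses
one of the two targets by at least $ns^2pa^2/4$, with probability at least
$1/2-o(1)$.

\emph{Upper bound.} We use a smoothly truncated realized variance. Let $g_0$ be
a compactly supported $C^2$ function equal to $x^2$ on $[-1,1]$. Put
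$v=(8B\Delta_n\log n)^{1/2}$, $g(x)=v^2g_0(x/v)$ and
$\hat C_n=\sum_ig(\Delta_i^nX)$. Then $|g|\le Kv^2$, $|g'|\le Kv$ and
$|g''|\le K$, so for $v\le1$,
\[
\bigl|g(y+x)-g(y)-g'(y)x\ind{|x|\le1}\bigr|\le K(x^2\wedge v|x|\wedge v).
\]
Let $Y_t=X_t-X_{t_{i-1}}$ for $t\in(t_{i-1},t_i]$. It\^o's formula gives
\[
|\hat C_n-C_T|\le K\Lambda_T(v)+K\int_0^T\ind{|Y_t|>v}\,dt+|N_T|,
\]
where $N$ is a martingale with $EN_T^2\le Kv^2$. By \eqref{interp},
$\Lambda_T(v)\le Kv^{2-r}$. The exponential inequality for $X^c$ and Lemma
\ref{lem1} for $X'$ give
\[
P(|Y_t|>v)\le2e^{-v^2/(8B\Delta_n)}+Kv^{-2}\Delta_nv^{2-r}
\le2/n+Kv^{2-r}.
\]
Since $v\le v^{2-r}\asymp w_n$, the proof is complete.
\end{proof}

\end{document}
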